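\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic stability of dark solitons\\
for the Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bahri's theorem that the solitons with non-zero speed of the one-dimensional easy-plane Landau-Lifshitz equation are asymptotically stable in the energy space. A B\"acklund transformation, which here is simply a rotation of the sphere depending on $(x,t)$, removes the soliton and leaves a solution of the same equation with small energy. The monotonicity formula for the momentum of this small solution has no error term, and the theorem follows from it. The proof involves no Liouville theorem, no weak continuity of the flow, no smoothing of a limit profile and no spectral analysis of the Hessian. The only result about the equation that we quote is its local well-posedness.
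\end{abstract}

\section{Introduction}

This paper deals with the Landau-Lifshitz equation
\begin{equation}
\label{LL}
\tag{LL}
\partial_t m + m \times (\partial_{xx} m - m_3 e_3) = 0,
\end{equation}
where $m = (m_1,m_2,m_3) : \R \times \R \to \Sph^2$ and $(e_1,e_2,e_3)$ is the canonical basis of $\R^3$. It goes back to \cite{LL} and models a ferromagnetic chain whose spins prefer the plane $x_3 = 0$. The conserved energy and the corresponding energy space are
$$E(m) := \frac12 \int_\R \big( |\partial_x m|^2 + m_3^2 \big), \qquad
\boE(\R) := \big\{ f : \R \to \Sph^2 \ : \ f' \in L^2(\R), \ f_3 \in L^2(\R) \big\}.$$
As in \cite{dLG}, we write $\check f := f_1 + i f_2$ and measure distances in $\boE(\R)$ by
$$d_\boE(f,g) := |\check f(0) - \check g(0)| + \| f' - g' \|_{L^2} + \| f_3 - g_3 \|_{L^2}.$$
Convergence for $d_\boE$ implies locally uniform convergence. For each speed $c \in (-1,1)$, the equation has the soliton $u_c(x - ct)$, where
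$$u_c(x) := \big( c \sech(\kappa x), \ \tanh(\kappa x), \ \kappa \sech(\kappa x) \big), \qquad \kappa := \sqrt{1 - c^2}.$$
Its energy is $2\kappa$. Let $\boR_\theta$ be the rotation of angle $\theta$ around $e_3$, and set $m_\theta := \boR_\theta m$. Our purpose is to give a simple proof of the following result.

\begin{thm}[Bahri \cite{Bahri}]
\label{thm:main}
For every $\gc \in (-1,1) \setminus \{0\}$, there is a number $\delta_\gc > 0$ with the following property. If $m^0 \in \boE(\R)$ and $d_\boE(m^0, u_\gc) \leq \delta_\gc$, then the solution $m$ to \eqref{LL} with initial datum $m^0$ is global, and one can find $\gc^* \in (-1,1) \setminus \{0\}$ and $b, \theta \in \boC^1(\R,\R)$ such that, as $t \to +\infty$,
$$b'(t) \to \gc^*, \qquad \theta'(t) \to 0,$$
and
\begin{align*}
m_{\theta(t)}(\cdot + b(t), t) & \to u_{\gc^*} && \text{in } L^\infty_\loc(\R), \\
\partial_x m_{\theta(t)}(\cdot + b(t), t) & \rightharpoonup \partial_x u_{\gc^*} && \text{in } L^2(\R), \\
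m_3(\cdot + b(t), t) & \rightharpoonup [u_{\gc^*}]_3 && \text{in } L^2(\R).
\end{align*}
\end{thm}

\begin{remarks}
$(i)$ The speed is not modulated in our proof. The number $\gc^*$ is determined at time $0$ by an ordinary differential equation whose coefficients are given by $m^0$.

$(ii)$ The assumption $\gc \neq 0$ only serves to obtain a global solution from the Cauchy theory, and to ensure that $\gc^* \neq 0$. For $\gc = 0$, the proof gives the same convergences, with some $\gc^* \in (-1,1)$, for any solution on $[0,+\infty)$ which starts close to $u_0$ and is admissible in the sense of Subsection~\ref{sub:cauchy}. We do not discuss the existence of such solutions.
\end{remarks}

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is the one in \cite{Bahri}. It follows the method of Martel and Merle \cite{MM}, in the form which B\'ethuel, Gravejat and Smets \cite{BGS} gave it for the Gross-Pitaevskii equation. Starting from the orbital stability theorem of de Laire and Gravejat \cite{dLG}, one proves that the flow is weakly continuous, extracts a limit solution, and shows that it is smooth and exponentially localized. A Liouville theorem, based on two virial identities for a dual linearized problem, then identifies it with a soliton. In the Gross-Pitaevskii case, Kowalczyk and Martel \cite{KM} have simplified the Liouville theorem, and Holmer and Malik \cite{HM} have replaced the limit solution by regularized virial estimates. Both arguments still rest on an analysis of the linearized operator.

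We use instead a transformation which sends solutions close to a soliton to small solutions. This way of studying stability is well established. The Miura map was used for the Korteweg-de Vries equation by Merle and Vega \cite{MV} and by Buckmaster and Koch \cite{BK}. B\"acklund transformations were used by Mizumachi and Pelinovsky \cite{MP} and by Hoffman and Wayne \cite{HW}. The closest scheme to ours is that of Alejo, Mu\~noz and Palacios \cite{AMP}, who combine a B\"acklund transformation with the local decay of small solutions of the sine-Gordon equation.

The existence of such a transformation reflects the integrability of \eqref{LL}, whose Lax pair, pseudopotentials and dressing procedure are classical \cite{BR,BBI}. Our system \eqref{eq:lax} is a Riccati form of this Lax pair, and we claim no novelty for it. The field $B$ in \eqref{def:B} is an analogue, with a moving axis, of a field used by Li, Wang and Zhao \cite{LWZ} for easy-axis domain walls. The monotonicity of the localized momentum is an idea from \cite{BGS,dLG,Bahri}. Our contribution is to write the transformation in a form which makes sense in the energy space, and to observe that the monotonicity formula, applied after the transformation, proves the whole theorem. All the identities are checked directly below. The price of this simplicity is that the argument, unlike the method of Martel and Merle, is tied to an integrable equation.

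Section~\ref{sec:steps} states the intermediate results and deduces Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:algebra} to~\ref{sec:decay}. The appendix contains the derivation of the conservation law for the momentum.

\section{Main steps in the proof of Theorem \ref{thm:main}}
\label{sec:steps}

Throughout the paper, $\zeta$ is a fixed smooth, even, non-negative function with support in $[-\frac14,\frac14]$ and integral $1$. The letter $A$ denotes positive constants depending only on $\gc$.

\subsection{The Cauchy problem and the momentum}
\label{sub:cauchy}

We call a solution $m \in \boC^0([0,T_*), \boE(\R))$ to \eqref{LL} \emph{admissible} if its energy is constant and if, for each $T < T_*$, it is the limit in $\boC^0([0,T],\boE(\R))$ of solutions which are smooth on $\R \times [0,T]$. The solution in Theorem~\ref{thm:main} is the one given by the following local result (see also \cite[Section 2.3]{dL}).

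\begin{thm}[{\cite[Theorem 1 and Corollary 1]{dLG}}]
\label{thm:cauchy}
Let $m^0 \in \boE(\R)$ satisfy $\| m^0_3 \|_{L^\infty} < 1$. Among the admissible solutions with $|m_3| < 1$ and initial datum $m^0$, there is a unique maximal one, defined on an interval $[0,T_*)$ with $T_* > 0$. If $T_*$ is finite, then $\sup_{t < T_*} \| m_3(\cdot,t) \|_{L^\infty} = 1$.
\end{thm}

In terms of the current $J := m \times \partial_x m$, the equation reads
\begin{equation}
\label{eq:current}
\partial_t m + \partial_x J = m_3 \, m \times e_3.
\end{equation}
We also need the local conservation law for the momentum. It appears in \cite{dLG}, and we reprove it in the appendix.

\begin{lem}
\label{lem:momentum}
Let $m$ be a smooth solution to \eqref{LL}. On the set where $|m_3| < 1$, the hydrodynamical variables $v := m_3$ and $w := (J \cdot e_3)/(1 - m_3^2)$ satisfy
\begin{equation}
\label{eq:momentum}
2 \partial_t (v w) + \partial_x S + \partial_x^3 \ln(1 - v^2) = 0, \quad
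S := v^2 + (1 - 3 v^2) w^2 + \frac{3 - v^2}{(1 - v^2)^2} (\partial_x v)^2.
\end{equation}
\end{lem}

\subsection{The B\"acklund transformation}

The curve $u_c$ is half of a great circle, and we work in a frame adapted to this circle. For $c \in (-1,1)$, $\kappa = \sqrt{1 - c^2}$ and $\beta \in \R$, let $F = F(\beta,c) \in SO(3)$ be the matrix with columns
$$f_1 := \boR_\beta (c e_1 + \kappa e_3), \qquad f_2 := \boR_\beta e_2, \qquad f_3 := \boR_\beta (c e_3 - \kappa e_1).$$
We have $\partial_\beta f_j = e_3 \times f_j$, and
\begin{equation}
\label{eq:frame}
e_3 = \kappa f_1 + c f_3, \quad e_3 \times f_1 = c f_2, \quad e_3 \times f_2 = \kappa f_3 - c f_1, \quad e_3 \times f_3 = - \kappa f_2.
\end{equation}
The soliton satisfies
\begin{equation}
\label{eq:soliton}
u_c = F(0,c) U_c, \quad U_c(x) := \big( \sech(\kappa x), \tanh(\kappa x), 0 \big), \quad u_c' = \kappa \big( e_2 - [u_c]_2 \, u_c \big).
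\end{equation}
Given a map $m$ with values in $\Sph^2$ and a real function $\beta$, we set
\begin{equation}
\label{def:B}
p := F(\beta,c)^{-1} m, \qquad B := \partial_x m - \kappa (f_2 - p_2 m).
\end{equation}
Thus $p_j = m \cdot f_j$ and $m_3 = \kappa p_1 + c p_3$. The field $B$ is orthogonal to $m$. It measures the defect in the last equation of \eqref{eq:soliton}, while $p_3$ measures the distance to the great circle. Note that
$$(m \times B) \cdot f_2 = J \cdot f_2, \qquad (m \times B) \cdot f_3 = J \cdot f_3 - \kappa p_1.$$
We let the frame turn according to the system
\begin{equation}
\label{eq:lax}
\partial_x \beta = - p_3, \qquad \partial_t \beta = (m \times B) \cdot f_3.
\end{equation}
The first equation makes the energy density a sum of squares, up to a derivative.

\begin{lem}
\label{lem:static}
Let $m \in \boE(\R)$, and let $\beta$ solve $\partial_x \beta = - p_3$ on $\R$. Then $\partial_x p_3 = B \cdot f_3$, and
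\begin{gather}
\label{eq:ode}
\partial_x p = \kappa (e_2 - p_2 \, p) + r, \quad \text{with} \quad |r| \leq |B| + |p_3|, \\
\label{eq:squares}
|B|^2 + p_3^2 = |\partial_x m|^2 + m_3^2 - 2 \kappa \, \partial_x p_2.
\end{gather}
\end{lem}

For a smooth solution $m$ on $\R \times [0,T]$, the third component of \eqref{eq:current} provides a smooth function $\chi$ such that $\partial_x \chi = m_3$ and $\partial_t \chi = - J \cdot e_3$. The B\"acklund transform of $m$ is the map $\tilde m := \boR_{-\chi} \, p$.

\begin{prop}
\label{prop:backlund}
Let $m$ be a smooth solution to \eqref{LL} on $\R \times [0,T]$, and let $c \in (-1,1)$. For any prescribed value of $\beta(0,0)$, system \eqref{eq:lax} has a smooth solution on $\R \times [0,T]$. For this solution,
\begin{equation}
\label{eq:transport}
\partial_t p_2 + c \, \partial_x p_2 + \partial_x \big( (m \times B) \cdot f_2 \big) = 0.
\end{equation}
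Moreover, $\tilde m$ is a solution to \eqref{LL}. Where $|p_3| < 1$, its hydrodynamical variables are
\begin{equation}
\label{def:vw}
v = p_3, \qquad w = \frac{(m \times B) \cdot f_3}{1 - p_3^2}.
\end{equation}
\end{prop}

For example, if $m = u_c(x - ct)$ and $\beta = 0$, then $\tilde m$ is constant.

\subsection{Orbital stability}

We choose $c$ and $\beta(0,0)$ so that $p_2$ goes from $-1$ to $1$, as it does for the soliton. Integrating \eqref{eq:squares} then shows that $B$ and $p_3$ stay small. This is the only form of orbital stability that we need.

\begin{prop}
\label{prop:orbital}
Let $\gc \in (-1,1)$ and $0 < \eps \leq \frac14$. There is $\delta > 0$ such that, for any admissible solution $m$ on $[0,T_*)$ whose initial datum satisfies $d_\boE(m^0,u_\gc) \leq \delta$, there exist $c \in (-1,1)$, with $|c - \gc| \leq \eps$, and $\beta : \R \times [0,T_*) \to \R$ with the following properties.

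$(i)$ The functions $\beta$ and $p$ are uniformly continuous, and $p_1(\cdot,0) \geq - \eps$.

$(ii)$ For each $t \in [0,T_*)$, we have $p_2(x,t) \to \pm 1$ as $x \to \pm \infty$, and
\begin{equation}
\label{eq:small}
\| p_3(\cdot,t) \|_{L^\infty}^2 \leq \int_\R \big[ |B|^2 + p_3^2 \big](x,t) \, dx = 2 E(m^0) - 4 \kappa \leq \eps^2.
\end{equation}

$(iii)$ Equations \eqref{eq:lax} and \eqref{eq:transport} hold in the sense of distributions, and so does \eqref{eq:momentum} for the pair $(v,w)$ defined by \eqref{def:vw}.
\end{prop}

In this setting, $B$ is continuous in time with values in $L^2_\loc(\R)$. We locate the soliton by the zero of an average of $p_2$.

\begin{prop}
\label{prop:position}
In Proposition~\ref{prop:orbital}, let $\eps$ be small enough, depending only on $\gc$. There is a function $b \in \boC^1([0,T_*),\R)$ such that, for all $t$,
\begin{gather}
\label{eq:center}
\int_\R p_2(x + b(t),t) \zeta(x) \, dx = 0, \qquad p_1(b(t),t) > 0, \\
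\label{eq:speed}
|b'(t) - c| \leq A \, \bigg| \int_\R \big[ (m \times B) \cdot f_2 \big](x + b(t),t) \, \zeta'(x) \, dx \bigg|.
\end{gather}
\end{prop}

\subsection{Local decay}

By \eqref{eq:small} and \eqref{eq:speed}, the speed $|b'|$ is less than $1$, whereas linear waves have group velocities of modulus at least $1$. This gap forces the small pair $(v,w)$ to leave the neighbourhood of $b(t)$.

\begin{prop}
\label{prop:decay}
In Proposition~\ref{prop:position}, let $\eps$ be small enough, depending only on $\gc$. There is $\nu > 0$, depending only on $\gc$, such that
\begin{equation}
\label{eq:decay}
\int_0^{T_*} \int_\R \big[ |B|^2 + p_3^2 \big](x + b(t),t) \sech^2(\nu x) \, dx \, dt \leq A \eps^2.
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\eps$ small enough for Propositions~\ref{prop:position} and~\ref{prop:decay}. Since $\gc \neq 0$, we may also require that $\kappa + \eps < 1$ whenever $|c - \gc| \leq \eps$. Let $\delta_\gc$ be the number $\delta$ of Proposition~\ref{prop:orbital}, decreased so that $\| m_3^0 \|_{L^\infty} < 1$. We apply the three propositions to the solution of Theorem~\ref{thm:cauchy}, and we set $\gc^* := c$, which is not zero.

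By \eqref{eq:small}, we have $|m_3| = |\kappa p_1 + c p_3| \leq \kappa + \eps < 1$, so that $T_* = +\infty$. The symmetry $m \mapsto (m_1,-m_2,m_3)(-x,-t)$ preserves \eqref{LL}, $u_\gc$ and $d_\boE$, so the solution also exists for all negative times. We define $b$ and $\theta$ for $t \geq 0$ only, since any $\boC^1$ extensions to $\R$ will do.

\setcounter{step}{0}
\begin{step}
We have $p(\cdot + b(t),t) \to U_c$ locally uniformly as $t \to + \infty$.
\end{step}

Let $t_k \to +\infty$. Since $p$ is uniformly continuous and $b$ is Lipschitz, a subsequence of the maps
$$(x,s) \mapsto p \big( x + b(t_k + s), t_k + s \big)$$
converges locally uniformly to a continuous map $q : \R \times [0,1] \to \Sph^2$. By \eqref{eq:decay}, the corresponding translates of $B$ and $p_3$ tend to $0$ in $L^2_\loc(\R \times [0,1])$. Hence $q_3 = 0$, and \eqref{eq:ode} gives $\partial_x q_2 = \kappa (1 - q_2^2)$. By continuity, this equation holds for every $s$, in particular for $s = 0$.

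By \eqref{eq:center}, we have $\int_\R q_2(\cdot,0) \zeta = 0$. Thus $q_2(\cdot,0)$ vanishes at some point $a$, and $q_2(x,0) = \tanh(\kappa(x - a))$. The integral of this function against $\zeta$ is odd and strictly decreasing in $a$, so $a = 0$. Finally, $|q| = 1$ and $q_1(0,0) \geq 0$ give $q(\cdot,0) = U_c$. As the sequence $(t_k)$ was arbitrary, the claim follows.

\begin{step}
End of the proof.
\end{step}

Set $\theta(t) := - \int_\R \beta(x + b(t),t) \zeta(x) \, dx$. By \eqref{eq:lax}, this function is of class $\boC^1$, with
\begin{equation}
\label{eq:theta}
\theta'(t) = \int_\R \big[ b'(t) p_3 - (m \times B) \cdot f_3 \big](x + b(t),t) \, \zeta(x) \, dx.
\end{equation}
In the rest of the proof, all functions are evaluated at $(\cdot + b(t),t)$, and $t \to +\infty$. By Step~1, $\partial_x \beta = - p_3 \to 0$ locally uniformly, hence $\beta + \theta \to 0$ locally uniformly. Therefore
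$$m_\theta = F(\beta + \theta,c) \, p \to F(0,c) U_c = u_c \quad \text{in } L^\infty_\loc(\R).$$
The energy bounds $\partial_x m_\theta$ and $m_3$ in $L^2(\R)$, so they converge weakly to $\partial_x u_c$ and $[u_c]_3$.

The vectors $\boR_\theta f_j$ converge locally uniformly to the columns of $F(0,c)$. In view of \eqref{eq:soliton},
$$\boR_\theta B = \partial_x m_\theta - \kappa (\boR_\theta f_2 - p_2 m_\theta) \rightharpoonup u_c' - \kappa \big( e_2 - [u_c]_2 \, u_c \big) = 0 \quad \text{in } L^2_\loc(\R).$$
It follows that $(m \times B) \cdot f_j = (m_\theta \times \boR_\theta B) \cdot \boR_\theta f_j \rightharpoonup 0$ in $L^2_\loc(\R)$. By \eqref{eq:speed} and \eqref{eq:theta}, we conclude that $b'(t) \to c$ and $\theta'(t) \to 0$. \qed

\section{Proof of the B\"acklund identities}
\label{sec:algebra}

\subsection{Proof of Lemma \ref{lem:static}}

Differentiating $m = F p$, we obtain $F \partial_x p = \partial_x m + p_3 \, e_3 \times m$. This is \eqref{eq:ode}, with $F r = B + p_3 \, e_3 \times m$. By \eqref{eq:frame}, the components along $f_3$ and $f_2$ are
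$$\partial_x p_3 = \partial_x m \cdot f_3 + \kappa p_2 p_3 = B \cdot f_3, \qquad
\partial_x p_2 = \partial_x m \cdot f_2 - p_3 (\kappa p_3 - c p_1).$$
Since $\partial_x m \cdot m = 0$ and $|f_2 - p_2 m|^2 = p_1^2 + p_3^2$, we deduce that
\begin{align*}
|B|^2 + p_3^2 & = |\partial_x m|^2 - 2 \kappa \, \partial_x m \cdot f_2 + \kappa^2 (p_1^2 + p_3^2) + p_3^2 \\
& = |\partial_x m|^2 - 2 \kappa \, \partial_x p_2 + (\kappa p_1 + c p_3)^2,
\end{align*}
which is \eqref{eq:squares}. \qed

\subsection{Proof of Proposition \ref{prop:backlund}}

\setcounter{step}{0}
\begin{step}
System \eqref{eq:lax} is solvable, and \eqref{eq:transport} holds.
\end{step}

Consider the right-hand sides $X := - m \cdot f_3$ and $Y := J \cdot f_3 - \kappa \, m \cdot f_1$ of \eqref{eq:lax} as functions of three independent variables $(x,t,\beta)$. By \eqref{eq:frame},
\begin{equation}
\label{eq:dbeta}
\partial_\beta X = \kappa p_2, \qquad \partial_\beta Y = - \kappa (J \cdot f_2 + c p_2).
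\end{equation}
Using \eqref{eq:current} in the first line below, and $m_3 = \kappa p_1 + c p_3$ in the second one, we find
\begin{align*}
\partial_t X - \partial_x Y & = - m_3 (m \times e_3) \cdot f_3 + \kappa \, \partial_x m \cdot f_1 = \kappa \big( m_3 p_2 + \partial_x m \cdot f_1 \big), \\
X \partial_\beta Y - Y \partial_\beta X & = \kappa \big( m_3 p_2 + p_3 \, J \cdot f_2 - p_2 \, J \cdot f_3 \big) = \kappa \big( m_3 p_2 - (m \times J) \cdot f_1 \big).
\end{align*}
The two lines are equal, because $m \times J = - \partial_x m$.

Now solve $\partial_t \beta = Y$ along $x = 0$, and then $\partial_x \beta = X$ for each $t$. There is no blow-up, since $X$ and $Y$ are periodic in $\beta$. By the equality just proved, $D := \partial_t \beta - Y(x,t,\beta(x,t))$ satisfies $\partial_x D = (\partial_\beta X) D$. As $D$ vanishes for $x = 0$, it vanishes everywhere, and $\beta$ solves \eqref{eq:lax}.

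The derivative $\lambda$ of $\beta$ with respect to the value $\beta(0,0)$ is positive, with $\partial_x \ln \lambda = \partial_\beta X$ and $\partial_t \ln \lambda = \partial_\beta Y$. In view of \eqref{eq:dbeta}, the equality of the mixed derivatives of $\ln \lambda$ is \eqref{eq:transport}.

\begin{step}
The map $\tilde m$ solves \eqref{LL}, and its hydrodynamical variables are \eqref{def:vw}.
\end{step}

We have $\tilde m = Q^{-1} m$, where the rotation $Q := F \boR_\chi$ sends $e_3$ to $f_3$. For any vector field $a$, and for $y = x$ or $y = t$,
$$Q \, \partial_y (Q^{-1} a) = \partial_y a - \Omega^y \times a, \qquad \Omega^y := (\partial_y \beta) \, e_3 + (\partial_y \chi) \, f_3.$$
Since $f_3 \times e_3 = \kappa f_2$, the formula for the double cross product gives
\begin{align*}
\Omega^x & = m_3 f_3 - p_3 e_3 = \kappa \, m \times f_2, \\
\Omega^t & = (J \cdot f_3) e_3 - (J \cdot e_3) f_3 - \kappa p_1 e_3 = - \kappa \, J \times f_2 - \kappa p_1 e_3.
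\end{align*}
In particular, $Q \partial_x \tilde m = \partial_x m - \kappa (m \times f_2) \times m = B$. Thus $\tilde m_3 = p_3$ and $(\tilde m \times \partial_x \tilde m) \cdot e_3 = (m \times B) \cdot f_3$, which proves \eqref{def:vw}.

Let $\equiv$ denote equality up to a multiple of $m$. Both $\Omega^x$ and $B$ are orthogonal to $m$, so that $Q \partial_{xx} \tilde m = \partial_x B - \Omega^x \times B \equiv \partial_x B$. Using \eqref{LL} for $m$, we get
$$Q \big( \partial_t \tilde m + \tilde m \times (\partial_{xx} \tilde m - \tilde m_3 e_3) \big) = m \times Z, \qquad
Z := \Omega^t + (\partial_x B - \partial_{xx} m) + m_3 e_3 - p_3 f_3.$$
Since $J \times f_2 \equiv p_2 \partial_x m$ and $\partial_x f_2 = - p_3 (\kappa f_3 - c f_1)$, we have
$$\Omega^t \equiv - \kappa p_2 \partial_x m - \kappa p_1 e_3, \qquad
\partial_x B - \partial_{xx} m \equiv \kappa p_2 \partial_x m + \kappa p_3 (\kappa f_3 - c f_1).$$
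As $m_3 - \kappa p_1 = c p_3$, this yields $Z \equiv c p_3 (e_3 - \kappa f_1 - c f_3) = 0$. \qed

\section{Proof of the orbital stability}
\label{sec:orbital}

In this section, we write $u := u_\gc$ and $\kappa_0 := \sqrt{1 - \gc^2}$.

\subsection{Proof of Proposition \ref{prop:orbital}}

\setcounter{step}{0}
\begin{step}
Choice of the speed and of the initial frame.
\end{step}

The distance $d_\boE$ does not control the phase at infinity, so we first write
\begin{equation}
\label{eq:decomp}
m^0 = \boR_\phi (u + \eta), \quad \text{with} \quad \| \phi' \|_{L^2} + \| \eta \|_{H^1} \to 0 \quad \text{as } \delta \to 0.
\end{equation}
To see this, note that $m^0 \to u$ in $H^1_\loc(\R)$ and $m_3^0 \to u_3$ in $H^1(\R)$ as $\delta \to 0$. On the set $\{ |x| \geq 1 \}$, we have $\sup |u_3| < 1$. We can therefore write $\check m^0 = \rho e^{i \phi} \check u$ there, with $\phi(\pm 1) \to 0$ and
$$\rho = \Big( \frac{1 - (m_3^0)^2}{1 - u_3^2} \Big)^{1/2}, \qquad
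\phi' = \operatorname{Im} \Big( \frac{(\check m^0)'}{\check m^0} - \frac{\check u'}{\check u} \Big).$$
On this set, $\rho - 1 \to 0$ in $H^1$, and $\phi' \to 0$ in $L^2$ by dominated convergence. Extending $\phi$ affinely to $[-1,1]$ gives \eqref{eq:decomp}.

We look for the initial angle in the form $\beta^0 = \phi + h$, with $h \in H^1(\R)$. The first equation in \eqref{eq:lax} becomes $\Xi(h,c,\eta,\phi') = 0$, where
$$\Xi(h,c,\eta,\omega) := h' + \omega + (u + \eta) \cdot f_3(h,c).$$
Since $u \cdot f_3(h,c) = c u_3 - \kappa (u_1 \cos h + u_2 \sin h)$, with $u_1, u_3 \in L^2(\R)$, the map $\Xi$ is of class $\boC^1$ from $H^1 \times (-1,1) \times (H^1)^3 \times L^2$ to $L^2$. It vanishes at $(0,\gc,0,0)$. As $\partial_\beta f_3 = - \kappa f_2$ and $\partial_c f_3 = f_1/\kappa$, its differential with respect to $(h,c)$ at this point is
$$(h,s) \mapsto L h + \frac{s}{\kappa_0} \sech(\kappa_0 x), \qquad L h := h' - \kappa_0 \tanh(\kappa_0 x) h.$$
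An integration by parts gives $\| L h \|_{L^2}^2 = \| h' \|_{L^2}^2 + \kappa_0^2 \| h \|_{L^2}^2$, so $L : H^1 \to L^2$ is one-to-one with closed range. The orthogonal complement of this range consists of the solutions to $g' + \kappa_0 \tanh(\kappa_0 x) g = 0$, which are the multiples of $\sech(\kappa_0 x)$. Hence the differential is an isomorphism from $H^1 \times \R$ onto $L^2$.

For small $\delta$, the implicit function theorem provides a solution $(h,c)$, which tends to $(0,\gc)$ as $\delta \to 0$. Set
$$p^0 := F(\beta^0,c)^{-1} m^0 = F(h,c)^{-1} (u + \eta).$$
Since $h$ and $\eta$ vanish at infinity, $p_2^0(\pm \infty) = \pm 1$. As $\delta \to 0$, we have $p^0 \to U_\gc$ uniformly, and $E(m^0) \to 2 \kappa_0$. We can thus fix $\delta \leq 1$ so that
$$|c - \gc| \leq \eps, \qquad p_1^0 \geq - \eps, \qquad 2 E(m^0) - 4 \kappa \leq \eps^2.$$

\begin{step}
Construction of $\beta$, and proof of $(i)$.
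\end{step}

Choose $T_k \uparrow T_*$ and smooth solutions $m^k$ on $\R \times [0,T_k]$ such that $d_\boE(m^k(\cdot,t),m(\cdot,t)) \leq 1/k$ for $t \leq T_k$. Their energies are bounded by $A$. Let $\beta^k$ be given by Proposition~\ref{prop:backlund}, with $\beta^k(0,0) = \beta^0(0)$, and let $g$ be either $m^k$ or $\beta^k$. By \eqref{eq:current} and \eqref{eq:lax}, $\partial_x g$ is bounded in $L^2 + L^\infty$ and $\partial_t g$ is bounded in $H^{-1} + L^\infty$, uniformly in $k$ and $t$. For $0 < \ell \leq 1$ and $\zeta_\ell := \ell^{-1} \zeta(\cdot/\ell)$, convolution in $x$ therefore gives
$$|g - g * \zeta_\ell| \leq A \ell^{1/2}, \qquad |\partial_t (g * \zeta_\ell)| \leq A \ell^{-3/2}.$$
Taking $\ell = |t - s|^{1/2}$, we obtain
$$|g(x,t) - g(y,s)| \leq A \big( |x - y|^{1/2} + |t - s|^{1/4} \big) \quad \text{for } |x - y| \leq 1 \text{ and } |t - s| \leq 1.$$
Along a subsequence, $\beta^k$ converges locally uniformly on $\R \times [0,T_*)$ to a function $\beta$. The last estimate holds for $m$ and $\beta$, so $\beta$ and $p$ are uniformly continuous.

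With obvious notation, $p^k \to p$ locally uniformly, and $B^k \to B$ in $L^2_\loc(\R)$, locally uniformly in time. Hence \eqref{eq:lax} and \eqref{eq:transport} pass to the limit, and $\partial_x \beta = - p_3$ holds for every $t$. By uniqueness for this ordinary differential equation, $\beta(\cdot,0) = \beta^0$. This proves $(i)$.

\begin{step}
Proof of $(ii)$ and $(iii)$.
\end{step}

Fix $t$. Since $|p_2| \leq 1$, integrating \eqref{eq:squares} over bounded intervals shows that $B$ and $p_3$ belong to $L^2(\R)$. By \eqref{eq:squares} again, $\partial_x p_2$ is integrable, so $p_2$ has limits at $\pm \infty$. Since $\kappa p_1 = m_3 - c p_3 \in L^2(\R)$, the function $1 - p_2^2 = p_1^2 + p_3^2$ is integrable, and these limits belong to $\{ -1, 1 \}$. They are continuous in $t$, because $p$ is uniformly continuous. Hence $p_2(\pm \infty,t) = p_2^0(\pm \infty) = \pm 1$.

Integrating \eqref{eq:squares} over $\R$ now gives the equality in \eqref{eq:small}. The first inequality follows from $|\partial_x p_3| \leq |B|$, and the last one from Step~1.

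On a given compact subset of $\R \times [0,T_*)$, we then have $|p_3^k| \leq \frac12$ for large $k$. By Proposition~\ref{prop:backlund} and Lemma~\ref{lem:momentum}, the pair $(v^k,w^k)$ defined by \eqref{def:vw} satisfies \eqref{eq:momentum} on this set. There, $v^k \to v$ uniformly, while $w^k \to w$ and $\partial_x v^k = B^k \cdot f_3^k \to \partial_x v$ in $L^2$. Thus \eqref{eq:momentum} passes to the limit. \qed

\subsection{Proof of Proposition \ref{prop:position}}

Set $G(y,t) := \int_\R p_2(x + y,t) \zeta(x) \, dx$. By \eqref{eq:transport}, this function is of class $\boC^1$, and
\begin{equation}
\label{eq:G}
\partial_t G + c \, \partial_y G = \int_\R \big[ (m \times B) \cdot f_2 \big](x + y,t) \, \zeta'(x) \, dx.
\end{equation}
Suppose that $G(y,t) = 0$. Then $p_2(\cdot,t)$ vanishes somewhere in $[y - \frac14, y + \frac14]$. By \eqref{eq:ode} and \eqref{eq:small}, we have $\partial_x p_2 = \kappa (1 - p_2^2) + r_2$, with $\| r_2 \|_{L^2} \leq \sqrt2 \eps$. Hence $|p_2| \leq \frac12 + \eps \leq \frac34$ on this interval, and
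$$\partial_y G(y,t) = \int_\R \partial_x p_2(x + y,t) \zeta(x) \, dx \geq \frac{7 \kappa}{16} - \sqrt2 \eps \| \zeta \|_{L^2} \geq \frac{\kappa_0}{4}$$
for small $\eps$. The function $G(\cdot,t)$ goes from $-1$ to $1$ and has a positive derivative at each of its zeros, so it has exactly one zero $b(t)$. By the implicit function theorem, $b$ is of class $\boC^1$, with $b' = - \partial_t G/\partial_y G$. Estimate \eqref{eq:speed} now follows from \eqref{eq:G}.

Finally, $p_1(b(t),t)^2 \geq 1 - \frac{9}{16} - \eps^2 > \eps^2$. The continuous function $t \mapsto p_1(b(t),t)$ is at least $- \eps$ for $t = 0$, so it is always positive. \qed

\section{Proof of the local decay}
\label{sec:decay}

We prove Proposition~\ref{prop:decay}. Let $(v,w)$ be the pair in \eqref{def:vw}, so that $|v| \leq \eps$. The vectors $m$, $B$ and $m \times B$ are mutually orthogonal, whence
$(B \cdot f_3)^2 + ((m \times B) \cdot f_3)^2 = (1 - p_3^2) |B|^2$. Since $\partial_x v = B \cdot f_3$, this reads
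\begin{equation}
\label{eq:Bvw}
|B|^2 = \frac{(\partial_x v)^2}{1 - v^2} + (1 - v^2) w^2.
\end{equation}
Set $\sigma := (1 - |\gc|)/2$, $\nu := \sqrt{\sigma}/4$ and $\Phi(x) := \tanh(\nu x)$. By \eqref{eq:small} and \eqref{eq:speed}, we have $|b' - \gc| \leq A \eps$. We can therefore take $\eps$ so small that $|b'| \leq 1 - \sigma$ and $3 \eps^2 \leq \sigma/2$. By \eqref{eq:small} and \eqref{eq:Bvw}, the localized momentum
$$I(t) := 2 \int_\R [v w](x + b(t),t) \, \Phi(x) \, dx$$
satisfies $|I(t)| \leq 2 \eps^2$.

The functions $v w$, $S$ and $\ln(1 - v^2)$ are bounded in $L^1(\R)$, and continuous in time with values in $L^1_\loc(\R)$. After inserting a cut-off in $x$ and removing it by dominated convergence, we may test \eqref{eq:momentum} against $\Phi(x - b(t))$. For $T < T_*$, this gives
$$I(T) - I(0) = \int_0^T \int_\R \Big( \big( S - 2 b'(t) v w \big) \Phi' + \ln(1 - v^2) \, \Phi''' \Big) \, dx \, dt,$$
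where $v$, $w$ and $S$ are evaluated at $(x + b(t),t)$. We have
$$|\Phi'''| \leq 4 \nu^2 \Phi', \qquad |\ln(1 - v^2)| \leq 2 v^2, \qquad |2 b' v w| \leq (1 - \sigma)(v^2 + w^2).$$
The integrand is thus bounded from below by
$$\Big( (\sigma - 8 \nu^2) v^2 + (\sigma - 3 \eps^2) w^2 + 3 (\partial_x v)^2 \Big) \Phi' \geq \frac{\sigma}{2} \big( p_3^2 + |B|^2 \big) \Phi'.$$
Since $\Phi' = \nu \sech^2(\nu x)$ and $I(T) - I(0) \leq 4 \eps^2$, we obtain \eqref{eq:decay} by letting $T \to T_*$. \qed

\appendix
\section{Appendix: the conservation law for the momentum}

We prove Lemma~\ref{lem:momentum}. Write locally $\check m = (1 - v^2)^{1/2} e^{i \varphi}$, so that $w = \partial_x \varphi$. The third component of \eqref{eq:current} is $\partial_t v = - \partial_x ((1 - v^2) w)$. By \eqref{LL}, we also have
$$(1 - v^2) \partial_t \varphi = (m \times \partial_t m) \cdot e_3 = \partial_{xx} v + \big( |\partial_x m|^2 + v^2 - 1 \big) v.$$
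Since $|\partial_x m|^2 = (\partial_x v)^2/(1 - v^2) + (1 - v^2) w^2$, it follows that $\partial_t w = \partial_x \Theta$, with
$$\Theta := \frac{\partial_{xx} v}{1 - v^2} + \frac{v (\partial_x v)^2}{(1 - v^2)^2} + v (w^2 - 1).$$
Hence $\partial_t (v w) = \partial_x (v \Theta) - \Theta \, \partial_x v - w \, \partial_x ((1 - v^2) w)$. Identity \eqref{eq:momentum} is obtained by substituting
\begin{align*}
2 v \Theta & = - \partial_{xx} \ln(1 - v^2) - \frac{2 (\partial_x v)^2}{(1 - v^2)^2} + 2 v^2 (w^2 - 1), \\
2 \Theta \, \partial_x v + 2 w \, \partial_x \big( (1 - v^2) w \big) & = \partial_x \Big( \frac{(\partial_x v)^2}{1 - v^2} + (1 - v^2) w^2 - v^2 \Big)
\end{align*}
into this formula. \qed

\end{document}
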